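\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{epl}[thm]{Example}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\A{\mathbb{A}}
\def\Fb{\overline{\mathbb{F}}_p}
\def\a{\alpha}\def\e{\varepsilon}\def\z{\zeta}\def\vp{\varphi}
\def\ol#1{\overline{#1}}
\def\hh{\widehat{h}}
\def\Fr{\mathrm{Fr}}\def\new{\mathrm{new}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}

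\begin{document}

\title{On the size of Mordell--Weil generators over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any global function field, the canonical heights of generators of the Mordell--Weil group of an elliptic curve are not bounded by a polynomial in the logarithmic height $h$ of the curve. Over $\F_p(t)$, we give non-isotrivial curves of rank one for which the height of the generator can be computed exactly, and we show that it is $\exp(h^{1/2+o(1)})$. The proof combines the crystalline cohomology of a tower of Fermat quotients with lower bounds for Dirichlet $L$-values at $1$.
\end{abstract}

\subjclass[2020]{11G05, 11G50, 14F30, 11L40}
\keywords{Elliptic curves, canonical heights, function fields, Fermat quotients}

\maketitle

\section{Introduction}

The generators of the Mordell--Weil group of an elliptic curve $E$ over a global field $K$ are often far larger than its equation, as in the example $y^2=x(x^2+877)$ of Bremner and Cassels \cite{bc}.
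Let $h=h(E/K)$ be the logarithmic height of $E$. Let $\lambda(E/K)$ be the least $B\ge 0$ such that the points of canonical height at most $B$ generate a subgroup of finite index in $E(K)$.
Lang \cite{lang} conjectured an upper bound for the generators which is exponential in $h$, and exponential growth is expected to occur (see \cite{hindry}, \cite{leboudec}).
As far as we know, however, it has not been proved for any global field $K$ that $\lambda(E/K)$ can grow faster than every power of $h$.
In this paper, we prove this for all global fields of positive characteristic.

Let $p$ be any prime number. We study the elliptic curves
\[E_n : Y^2+XY+t^nY=X^3+t^nX^2\]
over $\F_p(t)$, where $n$ is odd and prime to $p$. Their height is $h=(n+1)/2$.
Suppose that $n$ is prime and that $p$ is a primitive root modulo $n$.
Then $E_n(\F_p(t))$ has rank one, and we will show that its generator $P$ has canonical height
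\begin{equation}\label{e1.1}
\hh(P)=\Bigl(1-\frac1n\Bigr)p^{R}, \qquad
R=\max_{0<a<n}\ \sum_{i=0}^{(n-3)/2}\operatorname{sgn}\Bigl(\sin\frac{2\pi p^ia}{n}\Bigr)
\end{equation}
(Theorem \ref{t-exact}).
We then prove that $R=n^{1/2+o(1)}$. More precisely,
\begin{equation}\label{e1.2}
\frac{\sqrt h}{\log h}\ \ll\ \frac{\log \hh(P)}{\log p}\ \ll\ \sqrt h\,(\log h)^2
\end{equation}
with absolute constants (Theorem \ref{t-main}; see Remark \ref{r-artin} for the infinitude of such $n$).
In elementary terms, the equation
\[xy(1-x)(1-y)=t^n\]
has a solution in $\F_p(t)$, but for large $n$ every solution has degree at least $p^{c\sqrt n/\log n}$, where $c>0$ is absolute (Corollary \ref{c-eq}).
Letting $n$ run through the powers of a fixed prime, we obtain over every global function field $K$ a sequence of non-isotrivial curves with $h\to\infty$ and
\[\log\lambda(E/K)\gg_K \frac{\sqrt h}{\log h}\]
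(Theorem \ref{t-K}). This last result uses no information on primitive roots.

The known lower bounds for the height of a non-torsion point, such as those of Hindry--Silverman \cite{hs} and Le Boudec \cite{leboudec}, are linear in $h$.
Over function fields, the product of the regulator and the order of the Tate--Shafarevich group is known to be exponential in $h$ for several families, by Hindry--Pacheco \cite{hp}, Griffon \cite{griffon} and Ulmer \cite{ulmer-bs}.
Such estimates do not give large generators, since the rank may be large and the Tate--Shafarevich group may account for the whole product, as in \cite{gdw}.

The work closest to ours is that of Ulmer \cite{ulmer3} on the Legendre curve, which builds on ideas of Shioda \cite{shioda2} and Dummigan \cite{dummigan}.
He expresses the $p$-part of the discriminant of the Mordell--Weil lattice in terms of walks attached to the orbits of $p$ on $\Z/n\Z$.
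The number $R$ in \eqref{e1.1} is what he calls the height of an orbit, and for odd $p$ the power of $p$ in \eqref{e1.1} can also be extracted from \cite[Theorem 3.1.1]{ulmer3}.
His main theorem concerns $n=p^m+1$, where the orbits are short and points of height $O(n)$ generate a subgroup of finite index.
What is new here is that a long orbit forces the walk to have a large range, and that this makes all the non-torsion points large.

In Section \ref{s2}, we identify the Mordell--Weil lattice of $E_n$ with a module of endomorphisms of the Jacobian of a Fermat quotient, using the construction of Berger \cite{berger} and Ulmer \cite{ulmer-jac}.
In Section \ref{s3}, we decompose the crystalline cohomology under the action of $\mu_n$ and deduce \eqref{e1.1}. We give direct proofs, valid in every characteristic.
In Section \ref{s4}, we relate $R$ to the values $L(1,\chi)$ and prove the main results.
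In Section \ref{s5.1}, we treat quadratic twists of a constant curve.
We do not reach the expected exponential growth, and we prove nothing over number fields; see Section \ref{s5.2}.

\subsection*{Notations}
Let $\Fb$ be an algebraic closure of $\F_p$, let $W$ be its ring of Witt vectors, and let $\vp$ be Euler's function.
For a global function field $K$ of characteristic $p$, put $\deg_Kx=[K:\F_p(x)]$ for non-constant $x\in K$, and $\deg_K x=0$ if $x$ is a constant or $\infty$.
For an elliptic curve $E/K$ with Weierstrass coordinate $X$, the canonical height is
\[\hh_K(P)=\lim_{N\to\infty}N^{-2}\deg_KX(NP),\]
and $12\,h(E/K)$ is the degree over $\F_p$ of the minimal discriminant.
Over $k(t)$ with $k\subset\Fb$, we define $\hh$ in the same way using the usual degree of a rational function. Thus $\hh=\hh_K$ if $K=\F_p(t)$.
Throughout, $n\ge3$ is odd and prime to $p$.
Implied constants are absolute unless indicated by a subscript.

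\section{The Mordell--Weil lattice}\label{s2}

\subsection{The elliptic curves $E_n$}\label{s2.1}

The Weierstrass equation of $E_n$ has the invariants
\[\Delta=t^{4n}(1-16t^n),\qquad c_4=1-16t^n+16t^{2n}.\]
The point $(0,0)$ generates the cyclic subgroup
\[T=\{O,\ (0,0),\ (-t^n,0),\ (0,-t^n)\}\]
of order four. The substitution
\[X=-\frac{t^n}{x},\qquad Y=\frac{t^n(1-x)y}{x}\]
identifies $E_n-T$ with the affine curve
\begin{equation}\label{e-aff}
xy(1-x)(1-y)=t^n.
\end{equation}

\begin{lem}\label{l-red}\
\begin{enumerate}
\item The reduction of $E_n$ at $t=\infty$ is of type $\mathrm{I}_\nu^*$ for some $\nu$, and $h(E_n/\F_p(t))=(n+1)/2$. The $j$-invariant has a pole of order $4n$ at $t=0$.
\item If $P\in E_n(\Fb(t))$ corresponds to a solution $(x,y)$ of \eqref{e-aff}, then $\deg x\ge \hh(P)-2n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $c_4$ and $\Delta$ are coprime, the equation is minimal at the finite places, and the assertion on $j=c_4^3/\Delta$ holds.
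Put $h=(n+1)/2$, $u=1/t$, $X'=u^{2h}X$ and $Y'=u^{3h}Y$. Then
\[Y'^2+u^hX'Y'+u^{h+1}Y'=X'^3+uX'^2.\]
The auxiliary cubic in Tate's algorithm \cite[IV.9]{silverman} is $Z^3+Z^2$, which has a double root and a simple root.
Hence this equation is minimal at $u=0$ and of type $\mathrm{I}_\nu^*$, and the minimal discriminant has degree $12h$.

(ii) By \cite[Theorem 8.6]{shioda1}, we have $\hh(P)\le 2h+2(P\cdot O)$, the intersection number being taken on the minimal regular model.
From the minimal equations above, $2(P\cdot O)\le\deg X(P)\le \deg x+n$.
\end{proof}

\subsection{Fermat quotients}\label{s2.2}

Let $C=C_n$ be the smooth projective curve over $\F_p$ with affine equation
\[z^n=x(1-x).\]
It has genus $(n-1)/2$ and a single point $\infty$ at infinity.
The group $\mu_n$ acts by $[\z](x,z)=(x,\z z)$, fixing $\infty$.
Let $J$ be the Jacobian of $C$. We write $\a\mapsto\a^\dagger$ for the Rosati involution, and $\Tr\a$ for the trace of an endomorphism on the Tate module. Note that $[\z]^\dagger=[\z]^{-1}$.

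Let $k$ be a subfield of $\Fb$. For $\a\in\End_k(J)$, let $L_\a$ be the line bundle on $C\times C$ which is trivial on $C\times\infty$ and whose restriction to $Q\times C$ has the class $\a(Q-\infty)$ for every point $Q$.
By the theory of correspondences (see \cite[Corollary 6.3]{milne} and \cite{weil}), these bundles give a decomposition
\begin{equation}\label{e-pic}
\Pic(C_k\times C_k)=\Pic(C_k)\oplus\Pic(C_k)\oplus\End_k(J),
\end{equation}
and their self-intersection numbers are
\begin{equation}\label{e-weil}
L_\a\cdot L_\a=-\Tr(\a\a^\dagger).
\end{equation}
We let $\z\in\mu_n$ act on $C\times C$ by $([\z],[\z]^{-1})$. The pull-back of $L_\a$ by this automorphism is $L_{[\z]\a[\z]}$.

\begin{dfn}
Let $\Lambda(k)$ be the group of those $\a\in\End_k(J)$ which satisfy $[\z]\a[\z]=\a$ for all $\z\in\mu_n(\Fb)$.
\end{dfn}

\subsection{Points and endomorphisms}\label{s2.3}

The following is a precise form, for the curves $E_n$, of the description of Mordell--Weil groups in \cite{ulmer-jac} (see also \cite[Section 4]{ulmer3}).

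\begin{thm}\label{t-lattice}
Let $k\subset\Fb$. The torsion subgroup of $E_n(k(t))$ is $T$, and there is an isomorphism
\[E_n(k(t))/T\xrightarrow{\ \simeq\ }\Lambda(k);\quad P\mapsto\a_P,\]
compatible with extensions of $k$, such that
\[\hh(P)=\frac1n\Tr(\a_P\a_P^\dagger).\]
\end{thm}

\begin{proof}
Let $S$ be the affine surface over $k$ defined by \eqref{e-aff} and $t\ne0$.
Let $C^\circ\subset C_k$ be defined by $z\ne0,\infty$, and put $U=C^\circ\times C^\circ$. The morphism
\[\rho\colon U\to S;\quad ((x,z),(y,w))\mapsto(x,y,zw)\]
is a $\mu_n$-torsor. Indeed, it is the base change of the covering $C^\circ\to\A^1-\{0,1\}$ by the function $x$ on $S$, and also its base change by $y$. In particular, $S$ is smooth.

For $c\in\Fb^\times$, the polynomial $y^2-y+c/(x(1-x))$ is irreducible over $\Fb(x)$, because its constant term has a simple pole.
Hence the closed fibers of $t\colon S\to\A^1-\{0\}$ are prime divisors. As they are principal, restriction to the generic fiber gives
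\[\Pic(S)=\Pic(E_n-T)=E_n(k(t))/T.\]
The complement of $U$ in $C_k\times C_k$ consists of fibers of the two projections, so by \eqref{e-pic},
\[\Pic(U)=\Pic(C^\circ)\oplus\Pic(C^\circ)\oplus\End_k(J).\]
We define $\a_P$ as the last component of the pull-back by $\rho$ of the class of $P$. This pull-back is $\mu_n$-invariant, so $\a_P\in\Lambda(k)$.

First, we prove the surjectivity. Let $\a\in\Lambda(k)$, and trivialize $L_\a$ at the fixed point $(\infty,\infty)$.
For each $\z\in\mu_n(\Fb)$, there is a unique isomorphism $\z^*L_\a\simeq L_\a$ respecting the trivialization.
By uniqueness, these isomorphisms satisfy the cocycle condition and are compatible with the Galois action.
Thus $L_\a$ is $\mu_n$-linearized over $k$, and its restriction to $U$ descends to $S$.

Secondly, we prove the injectivity. From now on we may assume that $k=\Fb$.
If $\a_P=0$, the pull-back of the class of $P$ is $\mathrm{pr}_1^*A_1+\mathrm{pr}_2^*A_2$ with $A_i\in\Pic(C^\circ)$.
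The norm of $\mathrm{pr}_i^*A_i$ under $\rho$ comes from $\Pic(\A^1-\{0,1\})=0$.
Hence $nP\in T$, so that $4P$ is killed by $n$.
By Lemma \ref{l-red} (i), the reduction at $\infty$ is additive with a component group of order four, so $E_n(k(t))$ has no non-trivial $n$-torsion.
Therefore $4P=O$, and $P\in T$ since $n$ is odd.
As $\Lambda(k)$ is torsion-free, it also follows that $T$ is the torsion subgroup.

Finally, we compute the height. Choose smooth projective compactifications $\ol S\supset S$ and $\ol U\supset U$ such that $t$, $\rho$ and the inclusion of $U$ extend to morphisms
\[t\colon\ol S\to\mathbb{P}^1,\qquad \rho\colon\ol U\to\ol S,\qquad \beta\colon\ol U\to C\times C.\]
Since $U\to S$ is finite, we have $\rho^{-1}(S)=U$. Similarly, $\beta^{-1}(U)=U$.
Let $D$ be the sum of $(P)-(O)$ and a $\Q$-divisor supported in fibers of $t$, chosen to be orthogonal to $(O)$ and to all the components of fibers.
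Then $D\cdot D=-\hh(P)$. This is \cite[Section 8]{shioda1} for the minimal model, and it is preserved by blowing up.
For $Q\in T$, the divisor $4((Q)-(O))$ is linearly equivalent to one supported in fibers, so $D\cdot(Q)=0$.
Hence $D$ is orthogonal to every component of $\ol S-S$.

Let $B\subset\NS(\ol U)\otimes\Q$ be the span of the components of $\ol U-U$, and put $\a=\a_P$.
By the projection formula, both $\rho^*D$ and $\beta^*L_\a$ are orthogonal to $B$.
On $U$, their difference is a sum of classes coming from the two factors.
Since $B$ contains $\beta^*(\infty\times C)$ and $\beta^*(C\times\infty)$, it follows that $\rho^*D-\beta^*L_\a\in B$.
Therefore the two classes have the same self-intersection, that is, $nD\cdot D=L_\a\cdot L_\a$. The formula now follows from \eqref{e-weil}.
\end{proof}

\section{Divisibility of heights}\label{s3}

\subsection{The exponent $R$}\label{s3.1}

From now on, we assume that $-1$ is a power of $p$ modulo $n$.
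Let $m$ be the least positive integer such that
\[p^m\equiv-1\pmod n,\]
so that $p$ has order $2m$ modulo $n$.
For $a\in\Z/n\Z-\{0\}$, put $\e(a)=1$ if the least positive residue of $a$ is less than $n/2$, and $\e(a)=-1$ otherwise.

\begin{dfn}\label{d-R}
For $a\in(\Z/n\Z)^\times$, put
\[s(a)=\sum_{i=0}^{m-1}\e(p^ia),\qquad r(a)=\max_{i\ge0}s(p^ia).\]
Let $R=R(p,n)$ be the mean value of $r$ on $(\Z/n\Z)^\times$.
\end{dfn}

Since $\e(p^ma)=\e(-a)=-\e(a)$, we have
\begin{equation}\label{e-s}
s(-a)=-s(a),\qquad s(pa)=s(a)-2\e(a).
\end{equation}
In particular, the minimum of $s$ on the orbit $\{p^ia\}$ is $-r(a)$, and $|s(a)|\le r(a)$.
If $n$ is prime and $p$ is a primitive root modulo $n$, then $R=\max_as(a)$ as in \eqref{e1.1}.

\begin{epl}
Let $p=2$ be a primitive root modulo a prime $n$. Then $R$ is the largest excess of zeros over ones among $(n-1)/2$ consecutive binary digits of $1/n$.
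For $n=3,5,11,13,19$, we find $R=1,2,3,4,5$ respectively.
\end{epl}

\subsection{Crystalline cohomology of $C_n$}\label{s3.2}

Let $M=H^1_{\mathrm{crys}}(C_{\Fb}/W)$, the contravariant Dieudonn\'e module of $J$. We use the following standard properties (see \cite{oda}, \cite{demazure}).
\begin{itemize}
\item The $W$-module $M$ is free of rank $n-1$, with a semilinear Frobenius $\Phi$ such that $pM\subset\Phi M$.
\item We have $M/pM=H^1_{\mathrm{dR}}(C_{\Fb})$, and the kernel of $\Phi$ on this space is $H^0(C_{\Fb},\Omega^1)$.
\item An endomorphism $\a$ of $J$ induces a $W$-linear map $\a^*$ commuting with $\Phi$, with the same characteristic polynomial as $\a$. It is divisible by $p^e$ if and only if $\a^*M\subset p^eM$.
\item The cup product $\langle\ ,\ \rangle\colon M\times M\to W$ is perfect, and $(\a^\dagger)^*$ is adjoint to $\a^*$.
\end{itemize}
For $a\in\Z/n\Z$, let $M_a\subset M$ be the submodule on which each $[\z]^*$ acts by the $a$th power of the Teichm\"uller lift of $\z$.

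\begin{lem}\label{l-crys}
We have $M=\bigoplus_{a\ne0}M_a$. For $a\neq0$, the module $M_a$ has rank one, it is dual to $M_{-a}$ under the cup product, and
\[\Phi M_a=p^{(1+\e(a))/2}M_{pa}.\]
\end{lem}

\begin{proof}
Since $p\nmid n$, the module $M$ is the direct sum of its eigenspaces.
The forms $z^{a-1}dz/(1-2x)$ with $0<a<n/2$ are a basis of $H^0(C_{\Fb},\Omega^1)$, also when $p=2$, and $[\z]^*$ multiplies them by $\z^a$.
By Serre duality, the opposite characters occur once each in $H^1(C_{\Fb},\mathcal O)$. This gives the ranks.
The duality follows from the invariance of the cup product.
By semilinearity, $\Phi M_a\subset M_{pa}$, and since $pM\subset\Phi M$, this image is $M_{pa}$ or $pM_{pa}$.
The latter occurs exactly when $M_a/pM_a\subset H^0(C_{\Fb},\Omega^1)$, that is, when $\e(a)=1$.
\end{proof}

\subsection{Heights of points}\label{s3.3}

Let $\Psi_n$ be the $n$th cyclotomic polynomial and $\z$ be a generator of $\mu_n(\Fb)$.
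Let $J^\new$ be the abelian subvariety of $J_{\Fb}$ given by the identity component of the kernel of $\Psi_n([\z])$.
Its rational Dieudonn\'e module is the sum of the $M_a\otimes\Q$ with $a\in(\Z/n\Z)^\times$, so its dimension is $\vp(n)/2$.
If $n$ is prime, then $J^\new=J$.

The $n$th cyclotomic field $F$ embeds in $\End(J^\new)\otimes\Q$ through $[\z]$. It is its own commutant there, as its degree is $2\dim J^\new$.
Since $\Psi_n$ is reciprocal, the elements of $\Lambda(\Fb)$ preserve $J^\new$.
The $p$th power Frobenius endomorphism $\Fr$ of $J$ satisfies $\Fr\,[\z]=[\z^p]\,\Fr$, so that
\[\Fr^m\in\Lambda(\F_p).\]
It follows that
\begin{equation}\label{e-line}
\a|_{J^\new}\in F\cdot\Fr^m \quad\text{for every } \a\in\Lambda(\Fb).
\end{equation}

\begin{thm}\label{t-lower}
Let $P\in E_n(\Fb(t))$, and suppose that $\a_P$ is not zero on $J^\new$. Then
\[\hh(P)\ge\frac{\vp(n)}{n}\,p^{R}.\]
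If $n$ is prime, this holds for every non-torsion point $P$.
\end{thm}

\begin{proof}
Put $\a=\a_P$. By \eqref{e-line}, it restricts to an isogeny of $J^\new$.
The relation $[\z]\a[\z]=\a$ gives $\a^*M_a\subset M_{-a}$. Hence for each $a\in(\Z/n\Z)^\times$, there is an integer $v(a)\ge0$ such that
\[\a^*M_a=p^{v(a)}M_{-a}.\]
Comparing $\a^*\Phi M_a$ with $\Phi\a^*M_a$ by Lemma \ref{l-crys}, we obtain
\[\frac{1+\e(a)}2+v(pa)=v(a)+\frac{1-\e(a)}2,\]
that is, $v(pa)=v(a)-\e(a)$. By \eqref{e-s}, we can therefore write
\begin{equation}\label{e-v}
2v(a)=c(a)+s(a),
\end{equation}
where $c$ is constant on each orbit of $p$.
Since $v\ge0$ and $s$ takes the value $-r(a)$ on the orbit of $a$, we have $c(a)\ge r(a)$.
Since $-a$ lies in this orbit and $s$ is odd,
\begin{equation}\label{e-c}
v(a)+v(-a)=c(a)\ge r(a).
\end{equation}

The endomorphism $\theta=\a\a^\dagger$ commutes with $\mu_n$, so $\theta^*$ acts on $M_a$ by a scalar.
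If $e_{\pm a}$ are bases of $M_{\pm a}$, then
\[\langle\theta^*e_a,e_{-a}\rangle=\langle\a^*e_a,\a^*e_{-a}\rangle.\]
Hence this scalar has valuation $v(a)+v(-a)$.
By \eqref{e-c}, the determinant of $\theta$ on $J^\new$, which is a positive integer, is divisible by $p^{\vp(n)R}$.

By the positivity of the Rosati involution \cite[Section 21]{mumford}, all the complex roots of the characteristic polynomial of $\theta$ are real and non-negative.
We apply the inequality of arithmetic and geometric means to the $\vp(n)$ roots belonging to $J^\new$, and obtain $\Tr\theta\ge\vp(n)p^R$.
Both assertions now follow from Theorem \ref{t-lattice}.
\end{proof}

\begin{thm}\label{t-exact}
Suppose that $n$ is prime and that $p$ is a primitive root modulo $n$. Then
\[E_n(\F_p(t))=\Z P\oplus T,\qquad \hh(P)=\Bigl(1-\frac1n\Bigr)p^R.\]
\end{thm}

\begin{proof}
An endomorphism of $J$ is defined over $\F_p$ if and only if it commutes with $\Fr$.
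Conjugation by $\Fr$ acts on $F$ as a generator of its Galois group over $\Q$.
Hence $\Lambda(\F_p)\otimes\Q=\Q\cdot\Fr^m$ by \eqref{e-line}, and $\Lambda(\F_p)$ is infinite cyclic.
Let $\a$ be a generator, and write $\Fr^m=N\a$ with $N\in\Z$.
Since $\Fr\,\Fr^\dagger=p$, we have $\a\a^\dagger=p^m/N^2$. This rational number is an endomorphism, so it is an integer, and hence a power $p^c$ of $p$.

In the notation of the preceding proof, $c(a)=c$ for all $a$. By \eqref{e-v}, the minimum of $v$ is $(c-R)/2$.
If this were positive, then $\a/p$ would be an endomorphism of $J$, and it would belong to $\Lambda(\F_p)$. This contradicts the choice of $\a$.
Therefore $c=R$ and $\Tr(\a\a^\dagger)=(n-1)p^R$. We conclude by Theorem \ref{t-lattice}.
\end{proof}

\begin{epl}
For $p=2$ and $n=3,5$, the generators have heights $4/3$ and $16/5$. In these two cases, \eqref{e-aff} has the respective small solutions
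\[(x,y)=\Bigl(t^2,\ \frac1{t+1}\Bigr),\qquad (x,y)=\Bigl(\frac{t^3}{t^3+1},\ t^4+t^2\Bigr).\]
\end{epl}

\section{Large generators}\label{s4}

\subsection{Character sums}\label{s4.1}

We estimate $R$ through the multiplicative Fourier coefficients of $s$.
For a Dirichlet character $\chi$ modulo $n$, let $\tau(\chi)=\sum_a\chi(a)e^{2\pi ia/n}$ be its Gauss sum.

\begin{lem}\label{l-fourier}
If $\chi$ is odd and primitive, then
\[(1-\ol\chi(p))\sum_{a\in(\Z/n\Z)^\times}s(a)\chi(a)=\frac{4\tau(\chi)}{\pi i}\,(2-\ol\chi(2))\,L(1,\ol\chi).\]
\end{lem}

\begin{proof}
By \eqref{e-s}, the left-hand side equals $2\sum_a\e(a)\chi(a)$.
As $n$ is odd, the Fourier series of the square wave gives
\[\e(a)=\frac4\pi\sum_{j\ge1,\ j\text{ odd}}\frac1j\sin\frac{2\pi ja}{n}\qquad(a\ne0).\]
Since $\chi$ is odd and primitive, $\sum_a\chi(a)\sin(2\pi ja/n)=\ol\chi(j)\tau(\chi)/i$ for every $j$.
It remains to note that $\sum_{j\text{ odd}}\ol\chi(j)/j=(1-\ol\chi(2)/2)L(1,\ol\chi)$.
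\end{proof}

Recall the classical estimates
\begin{equation}\label{e-L}
\frac1{\log n}\ll|L(1,\chi)|\ll\log n.
\end{equation}
The upper bound holds for all non-principal $\chi$ modulo $n$, and the lower bound holds for all non-real $\chi$ \cite[Theorem 11.4]{mv}. The constants are effective.

\begin{ppn}\label{p-R}\
\begin{enumerate}
\item Suppose that $m\ge2$, and that either $n$ is prime, or $n$ is a power of a prime $l$ with $l\mid m$. Then
\[R\gg\frac{m}{\vp(n)}\cdot\frac{\sqrt n}{\log n}.\]
\item If $n$ is prime and $p$ is a primitive root modulo $n$, then
\[\frac{\sqrt n}{\log n}\ll R\ll\sqrt n\,(\log n)^2.\]
\end{enumerate}
\end{ppn}

\begin{proof}
(i) Since $p$ has order $2m$, there is a character $\chi$ modulo $n$ such that
\[\chi(p)=e^{\pi i/m}.\]
It is odd because $\chi(-1)=\chi(p)^m$, and it is non-real because $m\ge2$.
It is also primitive. This is clear if $n$ is prime.
If $n=l^j$ with $j\ge2$ and $l\mid m$, then the kernel of reduction modulo $l^{j-1}$ is the unique subgroup of order $l$ of the cyclic group $(\Z/n\Z)^\times$. It lies in the subgroup generated by $p$, on which $\chi$ is injective.

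We have $|1-\ol\chi(p)|\le\pi/m$, $\sum_a|s(a)|\le\vp(n)R$ and $|\tau(\chi)|=\sqrt n$. Hence Lemma \ref{l-fourier} gives
\[R\ge\frac4{\pi^2}\cdot\frac m{\vp(n)}\sqrt n\,|L(1,\ol\chi)|,\]
and the assertion follows from \eqref{e-L}.

(ii) Here $2m=n-1$. The lower bound follows from (i) if $n\ge5$, and $R=1$ if $n=3$.
Since $s$ is odd, only odd characters occur in its Fourier expansion. By Lemma \ref{l-fourier} and \eqref{e-L},
\[|s(a)|\ll\frac{\sqrt n\log n}{n-1}\sum_{\chi\text{ odd}}\frac1{|1-\chi(p)|}.\]
The values $\chi(p)$ are distinct $(n-1)$st roots of unity other than $1$. So the last sum is $O(n\log n)$, and the upper bound follows.
\end{proof}

\subsection{Curves of rank one}\label{s4.2}

\begin{thm}\label{t-main}
There are effective absolute constants $c_1,c_2>0$ with the following property.
Let $p$ be a prime which is a primitive root modulo an odd prime $n$, and put $h=h(E_n/\F_p(t))=(n+1)/2$.
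Then $E_n$ is non-isotrivial, $E_n(\F_p(t))$ has rank one, and a generator $P$ modulo torsion satisfies
\[p^{\,c_1\sqrt h/\log h}\le\hh(P)\le p^{\,c_2\sqrt h\,(\log h)^2}.\]
Moreover, every non-torsion point of $E_n(\Fb(t))$ has height at least $\hh(P)$.
\end{thm}

\begin{proof}
Since $R$ is a positive integer and $n\ge3$, Theorem \ref{t-exact} gives $p^{R/3}\le\hh(P)\le p^R$. The bounds follow from Proposition \ref{p-R} (ii).
The non-isotriviality follows from Lemma \ref{l-red} (i), and the last assertion from Theorem \ref{t-lower}.
\end{proof}

\begin{rmk}\label{r-artin}
The infinitude of such $n$ for a given $p$ is a case of Artin's conjecture on primitive roots.
Heath-Brown \cite{hb} proved it for all primes $p$ with at most two exceptions.
The recent preprint \cite{artin} proves it for every integer other than $-1$ and the squares, hence for every $p$.
Neither result is used in our proofs.
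\end{rmk}

\begin{cor}\label{c-eq}
Let $p$ and $n$ be as in Theorem \ref{t-main}. Then the equation $xy(1-x)(1-y)=t^n$ has infinitely many solutions in $\F_p(t)$, and every solution in $\Fb(t)$ satisfies
\[\min(\deg x,\deg y)\ge\Bigl(1-\frac1n\Bigr)p^R-2n-1,\qquad R\gg\frac{\sqrt n}{\log n}.\]
\end{cor}

\begin{proof}
By Theorem \ref{t-lattice}, the solutions are exactly the non-torsion points of $E_n$.
We apply Theorems \ref{t-lower} and \ref{t-exact}, Lemma \ref{l-red} (ii) and Proposition \ref{p-R} (ii), and use the symmetry between $x$ and $y$.
\end{proof}

\subsection{Arbitrary function fields}\label{s4.3}

Recall that $\lambda(E/K)$ is the least $B\ge0$ such that the points $Q$ with $\hh_K(Q)\le B$ generate a subgroup of finite index in $E(K)$.

\begin{thm}\label{t-K}
Let $K$ be a global function field. There are a constant $c>0$ and a sequence of non-isotrivial elliptic curves $E/K$ with $h=h(E/K)\to\infty$ such that
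\[\lambda(E/K)\ge\exp\Bigl(c\,\frac{\sqrt h}{\log h}\Bigr).\]
In particular, $\lambda(E/K)$ is not bounded by any polynomial in $h(E/K)$.
\end{thm}

\begin{proof}
Let $p$ be the characteristic. Choose $t\in K$ such that $K/\F_p(t)$ is finite and separable, and let $d$ be its degree.
Fix an odd prime divisor $l$ of $p^2+1$, and let $n=l^j$.
The order of $p$ in the cyclic group $(\Z/n\Z)^\times$ is even, so the assumption of Section \ref{s3.1} holds.
Since $p$ generates topologically an open subgroup of $\Z_l^\times$, the index $\vp(n)/2m$ is bounded as $j\to\infty$, and $l\mid m$ for large $j$.
By Proposition \ref{p-R} (i), we have for large $j$
\begin{equation}\label{e-Rl}
R\gg_{p}\frac{\sqrt n}{\log n}.
\end{equation}
By Lemma \ref{l-red} (i), the curve $E_n$ is non-isotrivial and
\begin{equation}\label{e-hK}
\frac{dn}3\le h(E_n/K)\le\frac{d(n+1)}2,
\end{equation}
where the lower bound comes from the poles of the $j$-invariant.

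Let $H\subset E_n(\F_p(t))$ be the subgroup of the points $P$ such that $\a_P$ is zero on $J^\new$.
It has infinite index, since it contains no non-zero multiple of a point corresponding to the isogeny $\Fr^m$.
Suppose that $Q_1,\dots,Q_N$ generate a subgroup of finite index in $E_n(K)$.
Then their traces $P_1,\dots,P_N$ generate a subgroup of finite index in $E_n(\F_p(t))$, so $P_i\notin H$ for some $i$.

The height $\hh$ extends to a Galois-invariant, positive semi-definite quadratic form on the points over the separable closure of $\F_p(t)$, and it equals $\hh_K/d$ on $E_n(K)$.
As $P_i$ is a sum of $d$ conjugates of $Q_i$, we have $\hh(P_i)\le d\,\hh_K(Q_i)$.
Hence by Theorem \ref{t-lower},
\[\lambda(E_n/K)\ge\frac1d\Bigl(1-\frac1l\Bigr)p^R.\]
The theorem follows from \eqref{e-Rl} and \eqref{e-hK}.
\end{proof}

\section{Complements}\label{s5}

\subsection{Quadratic twists}\label{s5.1}

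Large generators also occur among the quadratic twists of a fixed curve, of the kind used by Tate and Shafarevich \cite{ts} to produce large ranks.
Note that $\F_p(C_n)$ is a separable quadratic extension of $\F_p(z)$, with the involution $\iota(x,z)=(1-x,z)$.

\begin{thm}\label{t-twist}
Suppose that $n$ is prime and that $p$ is a primitive root modulo $n$.
\begin{enumerate}
\item The degree of any non-constant morphism from $C_n$ to an elliptic curve over $\Fb$ is divisible by $p^{\lfloor R/2\rfloor}$.
\item Suppose that $n\equiv3\pmod4$. Let $A$ be an elliptic curve over $\F_p$ with $p+1$ rational points, and let $A'$ be its twist by $\F_p(C_n)/\F_p(z)$.
Then $A'(\F_p(z))$ has rank two, and each of its non-torsion points has height at least $p^{\lfloor R/2\rfloor}$.
\end{enumerate}
\end{thm}

\begin{proof}
Here $\dim J=m$, and $\Fr$ permutes cyclically the $2m$ eigenlines of $\mu_n$ in the \'etale cohomology of $J$.
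Its characteristic polynomial has constant term $\deg\Fr=p^m$, so it is $Z^{2m}+p^m$. In particular, $J$ is supersingular.

(i) Let $\psi$ be such a morphism. Its target is supersingular, so the Dieudonn\'e module of the target has a basis $e,\Phi e$ with $\Phi^2e=pe$, and $\langle e,\Phi e\rangle$ is a unit.
Write $\psi^*e=\sum_af_a$ with $f_a\in M_a$, and let $v(a)\in\Z_{\ge0}\cup\{\infty\}$ be the valuation of $f_a$ in $M_a$.
From $\Phi^2f_a=pf_{p^2a}$ and Lemma \ref{l-crys}, we obtain
\[v(p^2a)=v(a)+\frac{\e(a)+\e(pa)}2.\]
By \eqref{e-s}, the function $b(a)=v(a)+s(a)/4$ is constant on each of the two orbits of $p^2$.
Each of them contains an element at which $s\ge R-2$, so $b(a)\ge(R-2)/4$ for all $a$. Now
\[\deg\psi\cdot\langle e,\Phi e\rangle=\langle\psi^*e,\Phi\psi^*e\rangle=\sum_a\langle f_{-pa},\Phi f_a\rangle.\]
By Lemma \ref{l-crys} and \eqref{e-s}, the term indexed by $a$ has valuation
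\[v(-pa)+v(a)+\frac{1+\e(a)}2=b(-pa)+b(a)+\frac12\ge\frac{R-1}2.\]
Since $\lceil(R-1)/2\rceil=\lfloor R/2\rfloor$, the assertion follows.

(ii) A point of $A'(\F_p(z))$ is a morphism $\psi\colon C_n\to A$ over $\F_p$ such that $\psi\circ\iota=-\psi$.
If $X$ is a Weierstrass coordinate on $A$, then $X\circ\psi$ is a rational function of $z$ of degree $\deg\psi$. So the canonical height of the point is $\deg\psi$, and the bound follows from (i).
As $\iota$ fixes $\infty$ and acts on $J$ by $-1$, the quotient of $A'(\F_p(z))$ by its torsion is $\Hom_{\F_p}(J,A)$.
Since $m$ is odd, the Frobenius polynomial $Z^2+p$ of $A$ divides $Z^{2m}+p^m$ exactly once. Hence the rank is two by Tate's theorem \cite[Theorem 1]{tate}.
\end{proof}

\subsection{A question}\label{s5.2}

For elliptic curves over $\F_p(t)$ with finite Tate--Shafarevich group, the regulator is at most $p^{(1+o(1))h}$ \cite{hp}.
In rank one, this bounds the height of the generator. There remains a gap between this bound and \eqref{e1.2}.

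\begin{qst}
Is there a sequence of elliptic curves of rank one over $\F_p(t)$ with $h\to\infty$ whose generators satisfy $\log\hh(P)\gg_p h$?
\end{qst}

We expect a positive answer, but the upper bound in Theorem \ref{t-main} shows that the curves considered there do not provide it.
Their generators are large because the height is divisible by a large power of the characteristic. We know of no counterpart of this over number fields, where the problem of superpolynomial growth remains open.

\end{document}
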